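# The Inverse Shapley Value Problem: Exponential Accuracy in Polynomial Time for Almost Every Target

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *Inverse Shapley Value Problem* asks for a weighted voting game on $n$ voters whose Shapley–Shubik indices are close to a given target distribution. The algorithms of De, Diakonikolas and Servedio assume that a very accurate solution exists. They reach error $\epsilon$ in time $\mathrm{poly}(n,2^{\mathrm{poly}(1/\epsilon)})$, and error $n^{-1/8}$ in polynomial time if the solution has small integer weights.

We show that almost every target has an exponentially accurate solution, and that one can be found in polynomial time. On all but an $O(n^{-2})$ fraction of targets, our deterministic $\mathrm{poly}(n)$-time algorithm has $\ell_1$ error $2^{-n/2+o(n)}$. It also has a smoothed guarantee. If an arbitrary target with entries at most $\Delta$ is perturbed by relative noise of size $O(\Delta^{0.45}\sqrt{\log n})$, then with high probability the error is $2^{-\Omega(1/\Delta)}$, at any prescribed quota. We also determine the best possible accuracy: for almost every target, the optimal weighted voting game has error $2^{-n+o(n)}$. Analogous results hold for the Banzhaf index.

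## 1 Introduction

A committee that has agreed on how power should be divided among its $n$ members must still find voting weights that produce this division. The standard measure of power is the Shapley–Shubik index [SS54], or *Shapley value*: the probability that a voter is pivotal when the voters arrive in random order. It is a discontinuous function of the weights, it takes finitely many values, and it is $\#P$-hard to evaluate. The designer therefore faces two questions. How closely can the desired distribution be achieved? And can good weights be found efficiently?

On the first question, Alon and Edelman [AE10] showed, for the Banzhaf index, that some targets concentrated on a few voters cannot be approximated at all. Kurz [Kur12] observed by counting that some targets have error at least $2^{-n}/\mathrm{poly}(n)$. In the other direction, Neyman's limit theorem [Ney82] says that Shapley values approach the weights when all weights are small. See [FOS16, BKS+19] for random weights and [KN14] for computations with small $n$.

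On the second question, the first provable algorithms are due to De, Diakonikolas and Servedio [DDS12]. They assume that the target is very close to the Shapley vector of a game whose quota is not extreme. They achieve Euclidean error $\epsilon$ in time $\mathrm{poly}(n,2^{\mathrm{poly}(1/\epsilon)})$, and error $n^{-1/8}$ in polynomial time for polynomially bounded weights. They ask whether time $\mathrm{poly}(n,1/\epsilon)$ is possible. Later work treats general semivalues [DPPS22] and partial information [BDSV21], and shows that the exact problem is NP-hard [DP19]. To our knowledge, no earlier algorithm guarantees better than inverse-polynomial accuracy in polynomial time.

In practice one uses fixed-point heuristics [LW98, Lee02], which work very well. Their justification treats the power index as if it were a smooth function of the weights (see [Kur12]).

**Our Results.** For almost every target we remove the assumption that a solution exists, and we obtain exponentially small error in polynomial time. We measure error in the $\ell_1$ norm, which dominates the Euclidean norm. Precise statements are in Section 7.

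**Main Theorem (algorithm, informal statement).** *There is a deterministic $\mathrm{poly}(n)$-time algorithm with the following guarantees.*

1. *For all but an $O(n^{-2})$ fraction of targets, it outputs a weighted majority game with error $2^{-n/2+o(n)}$.*
2. *Fix any quota and any target with entries at most $\Delta$. Perturb the entries by independent relative noise of size $\sigma\ge C\Delta^{0.45}\sqrt{\log n}$. With high probability the algorithm achieves the perturbed target with error $2^{-\Omega(1/\Delta)}$.*

For example, if all entries are $O(1/n)$, then noise of relative size $n^{-0.44}$ gives error $2^{-\Omega(n)}$. In the same model we prove that Leech's heuristic converges geometrically until its error is $2^{-\Omega(1/(\Delta\log n))}$ (Corollary 11).

**Main Theorem (optimal accuracy, informal statement).** *For all but an $o(1)$ fraction of targets, the smallest error of any weighted voting game is $2^{-n+o(n)}$.*

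So the exponent reached in polynomial time is within a factor of two of the best possible. Both theorems have counterparts for the normalized Banzhaf index (Theorem 14).

These results concern typical and perturbed targets, and they do not settle the worst-case questions of [DDS12]. At this accuracy some exceptional targets are unavoidable: there is a nearly uniform target on which every game has error $\Omega(n^{-4})$ (Proposition 15).

**Discussion and Our Approach.** The approach of [DDS12] combines boosting with anti-concentration. Since it estimates Shapley values by sampling, it cannot reach exponentially small error in polynomial time. We instead make the smoothness assumption behind the heuristics rigorous.

**First challenge: inverting a discontinuous map that is hard to compute.** We discard the frequencies of the threshold function above $\mathrm{poly}(n)$. This gives a smooth surrogate $F$ for the Shapley map, which can be evaluated to any precision. Away from weight vectors that nearly lie on a lattice, $F$ is close to the identity together with two derivatives. This is a differentiable form of Neyman's theorem, and it lets us invert $F$ by iteration.

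The iterates inherit a smooth density from the target. Under such a density, the errors that the surrogate makes on different coalitions are almost exactly orthogonal. This gives square-root cancellation over the coalitions. Fourier-analytic second moments play a similar role in random number partitioning [BCP01].

**Second challenge: going beyond square-root cancellation.** By a convexity argument in the spirit of Chow [Cho61], every target is achieved *exactly* by a weighted majority game that breaks ties at random. This divides the simplex into zonotopes, and the cost of breaking ties deterministically is bounded by the size of the zonotope. The volume of a zonotope is a sum of determinants. We use this to compare the weight vector of a random target with the kernel of a random $\pm1$ matrix, to which Tikhomirov's work on singularity [Tik20] applies.

**Organization.** Section 2 contains preliminaries. Section 3 constructs the surrogate, Section 4 inverts it, and Section 5 bounds its error. Section 6 studies ties. Section 7 proves the main theorems, and Section 8 lists open problems.

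## 2 Preliminaries

**Notation and terminology.** Let $n\ge2$, and let $\mathcal P$ be the simplex of probability vectors in $\mathbb R^n$. We write $w(S)=\sum_{i\in S}w_i$, and $x\circ y$ for the coordinatewise product. We fix a rational *quota* $q\in(0,1)$ and put $q_0=\min(q,1-q)$. Unspecified constants may depend on $q$.

**Shapley values.** For a function $v$ on the subsets of $[n]$, let $\mathrm{Sh}(v)\in\mathbb R^n$ be its vector of Shapley values. Its entries sum to $v([n])-v(\emptyset)$. For real weights $w$ with $w([n])>0$, let $\phi(w)$ be the Shapley vector of the game $v(S)=\mathbf 1[w(S)\ge q\,w([n])]$.

We use two formulas. The first is due to Owen [Owe72]. If $S_p$ contains each voter independently with probability $p$, then
$$\mathrm{Sh}_i(v)=\int_0^1\mathbf E\,[v(S_p\cup\{i\})-v(S_p\setminus\{i\})]\,dp.\tag{1}$$
The second is a form of [DDS12, Lemma 8]:
$$\mathrm{Sh}(v)=\frac{v([n])-v(\emptyset)}n\mathbf 1+\sum_{\emptyset\ne S\ne[n]}v(S)\,g_S,\tag{2}$$
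where for $|S|=k$,
$$g_S=m_k\Big(\mathbf 1_S-\frac kn\mathbf 1\Big),\qquad m_k=\frac n{k(n-k)\binom nk}.$$

Let $\nu$ be the law of $S_p$ when $p$ is uniform in $[0,1]$, so that $\nu(S)=1/\big((n+1)\binom n{|S|}\big)$. By (2),
$$\mathrm{Sh}_i(v)=\sum_Sc_i(S)v(S)\qquad\text{with }|c_i(S)|\le(n+1)\nu(S).\tag{3}$$

**The targets that we consider.** We use uniformly random targets, and also the following model in the style of smoothed analysis [ST04].

**Definition 1.** Let $b\in\mathcal P$ have positive entries, and let $0<\sigma\le1/5$. Let $y_1,\dots,y_n\in[1-\sigma,1+\sigma]$ be independent, with densities whose logarithms are $(1/\sigma)$-Lipschitz on this interval. (Uniform $y_i$ are an example.) Then $a=b\circ y/(b\cdot y)$ is a *$\sigma$-perturbation* of $b$.

Put $\Delta=\max_ib_i$. In Sections 3–5 we assume
$$\sigma^2\ge C_q\,\Delta^{0.9}\ln n\tag{4}$$
for a sufficiently large constant $C_q$. Let $L=\lfloor\Delta^{-0.9}\rfloor$. Then
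$$n\ge1/\Delta\ge L\ge C_q\ln n,\qquad\sigma^2L\ge\tfrac12C_q\ln n,\qquad\sigma\ge n^{-1/2}.$$
In those sections $o(1)$ denotes a quantity that tends to $0$ with $\Delta$, uniformly in the other parameters. Increasing $C_q$ makes it as small as we wish.

**Tools from probability.** A *tie* of a vector $w$ with $w([n])=1$ is a set $S$ with $w(S)=1/2$. We call $w\in\mathcal P$ *spread* if $\|w\|_2\le2/\sqrt n$ and at least $n/2$ of its entries are at least $1/(2n)$. We call it *$\epsilon$-degenerate* if it is spread and has more than $2^{\epsilon n}$ ties. Appendix A derives the following statement from [Tik20]. Here $\|M\|$ is the spectral norm.

**Proposition 2.** *Fix $\epsilon,B,D>0$, and let $M$ be a uniformly random $(n-1)\times n$ sign matrix. For all large $n$, the probability that $\|M\|\le B\sqrt n$ and $Mw=0$ for some $\epsilon$-degenerate $w$ is at most $e^{-Dn}$.*

## 3 An Analytic Surrogate for the Shapley Values

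**The smoothed threshold.** Let $T=n^8$, and define
$$\kappa(x)=\frac1{2\pi}\cos^{2T}(x/2)\sum_{|t|\le2T}e^{\mathrm itx}=\frac1{2\pi}\sum_{t\in\mathbb Z}\chi(t)e^{\mathrm itx},\qquad K(x)=\int_{-\pi}^x\kappa.$$
The Fourier coefficients of $\cos^{2T}(x/2)$ form a probability distribution on $[-T,T]$. Hence $0\le\chi\le1$, with $\chi(t)=1$ for $|t|\le T$ and $\chi(t)=0$ for $|t|>3T$. On $[-\pi,\pi]$, each of $\kappa,\kappa',\kappa''$ is $O(T^3e^{-Tx^2/8})$.

Let $\mathrm{err}(x)=\mathbf 1[x\ge0]-K(x)$ on $[-\pi,\pi]$, extended periodically. Its Fourier series is $\sum_{t>T}(1-\chi(t))\sin(tx)/(\pi t)$. We record three properties:

- $|\mathrm{err}|\le\mathrm{poly}(n)$ everywhere;
- $|\mathrm{err}(x)|\le e^{-n^3}$ for $n^{-2}\le|x|\le\pi$;
- the Fourier coefficients of $\mathrm{err}$ are at most $1$ in absolute value and vanish for $|t|\le T$.

**The surrogate.** For $\omega=w/w([n])$, define
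$$F(w)=\mathrm{Sh}\big(S\mapsto K(\omega(S)-q)\big).$$
By (1) we have $F_i(w)=\omega_i\Gamma_i(\omega)$, where
$$\Gamma_i(\omega)=\int_0^1\!\!\int_0^1\mathbf E\,\kappa\big(\omega(S_p\setminus\{i\})+u\omega_i-q\big)\,du\,dp=\frac1{2\pi}\sum_t\chi(t)\int_0^1P_i\,dp\tag{5}$$
and
$$P_i=P_i(p,t,\omega)=e^{-\mathrm itq}\Big(\int_0^1e^{\mathrm itu\omega_i}du\Big)\prod_{j\ne i}(1+pd_j),\qquad d_j=e^{\mathrm it\omega_j}-1.$$
This is a sum of $6T+1$ integrals of explicit polynomials in $p$. So, on the region where $w([n])\ge1/2$ and $\|w\|_1\le2$, we can compute $F(w)$ to $N$ bits in time $\mathrm{poly}(n,N)$. By (3), $F$ is $\mathrm{poly}(n)$-Lipschitz on this region. Also $\sum_iF_i=K(1-q)-K(-q)=1\pm2e^{-n^3}$.

**The surrogate is close to the identity.** Let $\Omega=\{\omega\in\mathcal P:b_j/4\le\omega_j\le4b_j\text{ for all }j\}$. For a smooth function $f$ on $\Omega$, let $\|f\|_*$ be the supremum of $|f|$, $|\partial_hf|$ and $|\partial_h\partial_{h'}f|$. The supremum is over $\Omega$ and over directions $h,h'$ whose entries sum to zero and satisfy $|h_j|,|h'_j|\le b_j$. Note that $\|fg\|_*\le4\|f\|_*\|g\|_*$.

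Let $H$ be the set of the $L$ voters with the largest $b_j$, and let $t_0=1/(40\min_{j\in H}b_j)$. Since $b(H)\le L\Delta=o(1)$, we have $1/(40\Delta)\le t_0\le n$. For a constant $A=A(q)$ chosen below, call $\omega$ *non-lattice* if
$$s_t(\omega):=\sum_{j\in H}\sin^2(t\omega_j/2)\ge A\ln n\qquad\text{for all integers }t_0<|t|\le3T.$$

**Lemma 3.** *There are smooth real functions $\tilde\Gamma_i$ on $\Omega$ such that $\|\tilde\Gamma_i-1\|_*=o(1)$, and $\tilde\Gamma_i(\omega)=\Gamma_i(\omega)$ whenever $\omega$ is non-lattice.*

*Proof.* Fix a smooth $\beta:\mathbb R\to[0,1]$ with compact support in $(0,1)$ that equals $1$ on $[q/2,(1+q)/2]$. Split the $p$-integral in (5) using $1=(1-\beta)+\beta$.

*The part $1-\beta$.* Here $|p-q|\ge q_0/2$. Since $\sum_j\omega_j^2\le4\Delta$, Hoeffding's inequality shows that the argument of $\kappa$ in (5) has absolute value in $[q_0/4,1]$, except with probability $2e^{-c/\Delta}$. This argument is affine in $\omega$, and its derivative along $h$ is at most $1$ in absolute value. So this part has norm $O(T^3)(e^{-c/\Delta}+e^{-cT})=o(1)$.

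The other part is $\frac1{2\pi}\sum_t\chi(t)I_t$, where $I_t=\int\beta P_i\,dp$. By the product rule, each of $P_i$, $\partial_hP_i$ and $\partial_h\partial_{h'}P_i$ is a linear combination of functions
$$p^\alpha\prod_{j\notin I}(1+pd_j),\qquad\alpha\le2,\quad|I|\le3.\tag{6}$$
The coefficients do not depend on $p$, and their absolute values sum to at most $1+t^2$. Note also that $|1+pd_j|\le1$.

*Frequencies $1\le|t|\le t_0$.* Write $\beta$ times (6) as $U\Phi$, where $\Phi(p)=\prod_{j\notin I\cup H}(1+pd_j)$. Then
$$\Phi'=\mathrm itB\Phi,\qquad B(p)=\sum_{j\notin I\cup H}\frac{d_j}{\mathrm it(1+pd_j)}.$$
For $j\notin H$ we have $|t\omega_j|\le1/10$, so the $j$-th term of $B$ is within $\omega_j/5$ of $\omega_j$. As $\omega(I\cup H)=o(1)$, we get $|B|\ge1/2$. Each fixed derivative of $B$ is $O(1)$. Moreover
$$\sum_{j\in H}|d_j|\le4L\min(1,\Delta|t|)\le4L(\Delta|t|)^{0.9}\le4|t|^{0.9},$$
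so $U^{(r)}=O_r(|t|^{0.9r})$. Integration by parts gives $\int U\Phi=-(\mathrm it)^{-1}\int(U/B)'\Phi$. Applying this $40$ times gives $\int U\Phi=O(t^{-4})$. Hence $\|I_t\|_*=O(t^{-2})$.

*A fixed frequency $t$.* For small $\Delta$ we can write $P_i=e^{\mathrm it(p-q)}\exp\sum_j\psi_j(\omega_j)$, where
$$\psi_j(x)=\log(1-p+pe^{\mathrm itx})-\mathrm itpx\quad(j\ne i),\qquad\psi_i(x)=\log\int_0^1e^{\mathrm itux}du-\mathrm itpx.$$
For $j\ne i$ the function $\psi_j$ vanishes to second order at $0$, and $\psi_i$ vanishes to first order. So $\|\sum_j\psi_j(\omega_j)\|_*=O_t(b_i+\sum_jb_j^2)=O_t(\Delta)$. Thus, as $\Delta\to0$, $I_t$ tends in norm to the constant $\int\beta(p)e^{\mathrm it(p-q)}dp$.

Since $t_0\to\infty$ and $\chi(t)=1$ for $|t|\le t_0$, dominated convergence and Fourier inversion give
$$\frac1{2\pi}\sum_{|t|\le t_0}\chi(t)I_t=\beta(q)+o(1)=1+o(1)\qquad\text{in the norm }\|\cdot\|_*.$$

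*Frequencies $t_0<|t|\le3T$.* Fix a smooth function $\theta$ that is $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. Define $\tilde\Gamma_i$ by replacing each such $I_t$ with $\theta(s_t-A\ln n)I_t$. This changes nothing at non-lattice points. We have
$$|1+pd_j|^2=1-4p(1-p)\sin^2(t\omega_j/2).$$
So (6) is $O(n^{-cA})$ whenever $\beta(p)\ne0$ and $s_t\ge A\ln n-1$. The cutoff factor has norm $O(t^2)$. The modified terms therefore contribute $O(T^5n^{-cA})$ in total, which is $o(1)$ for a suitable $A$. ∎

## 4 A Useful Fixed-Point Iteration

Our algorithm computes the sequence
$$w^0=a,\qquad w^{k+1}=w^k+a-w^k([n])\,F(w^k).\tag{7}$$

We analyze it in coordinates relative to $b$. For $z\in Q=[1/2,2]^n$, let
$$\omega(z)=\frac{b\circ z}{b\cdot z}\in\Omega,\qquad R_i(z)=z_i\big(1-\tilde\Gamma_i(\omega(z))\big).$$
In this section, unmarked norms are $\ell_\infty$ norms and the operator norms they induce. The first and second derivatives of $\omega(z)$ along unit vectors have entries that sum to zero, and their $j$-th entries are $O(b_j)$. By Lemma 3, $\|R\|$, $\|DR\|$ and $\|D^2R\|$ are therefore at most some $\eta=o(1)$ on $Q$. We may assume $\eta\le1/10$.

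For $y\in[3/4,5/4]^n$, put $Z_0(y)=y$ and $Z_{k+1}(y)=y+R(Z_k(y))$. Induction and the chain rule give
$$\|Z_k(y)-y\|\le\eta,\quad\|DZ_k-I\|\le\tfrac19,\quad\|D^2Z_k\|\le1,\quad\|Z_{k+1}-Z_k\|\le10^{-k-1}.\tag{8}$$
In particular, $Z_k$ is injective.

Now let $y$ be as in Definition 1. Let $\mathcal G$ be the event that $\omega(Z_k(y))$ is non-lattice for all $k\le n$. On $\mathcal G$, induction shows that $w^k=b\circ Z_k(y)/(b\cdot y)$ for $k\le n+1$. Summing the coordinates of (7) gives $w^k([n])=1\pm3e^{-n^3}$. So (7) and (8) imply that, on $\mathcal G$,
$$\|F(w^k)-a\|_1\le2\cdot10^{-k}\qquad(k\le n).\tag{9}$$

**Lemma 4.** $\Pr[\mathcal G]\ge1-e^{-2L}$.

*Proof.* Let $z=Z_k(y)$. For $t>0$ we have $s_t(\omega(z))=\sum_{j\in H}\sin^2(\tau b_jz_j/2)$ with $\tau=t/(b\cdot z)$. This sum is $1$-Lipschitz in $\tau$. So it suffices to show that it is at least $A\ln n+1$ for all integers $\tau\in[t_0/2,6T]$ and all $k\le n$.

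Fix $\tau$ and $k$, and condition on the $y_j$ with $j\notin H$. By (8), the map $y_H\mapsto z_H$ is injective, has Jacobian at least $(8/9)^L$, and takes values in a cube of side $3\sigma$. The density of $y_H$ is at most $(e^2/(2\sigma))^L$. So the law of $z_H$ is at most $13^L$ times the uniform law on that cube.

Under the uniform law, the phases $\tau b_jz_j/2$ are independent. Each is uniform on an interval of length at least $\sigma/60$, because $\tau b_j\ge1/80$. So for $0<\delta<1$, each phase has $|\sin|\le\delta\sigma$ with probability $O(\delta)$.

Under the true law, the probability that this happens for at least half of the phases is at most $26^LO(\delta)^{L/2}$. This is at most $e^{-3L}$ for a small absolute constant $\delta$. Otherwise the sum is at least $\delta^2\sigma^2L/2$, which exceeds $A\ln n+1$ by (4). A union bound over $\tau$ and $k$ finishes the proof. ∎

The next lemma lets us add a small Gaussian to an iterate at constant cost. Let $J=\{j:b_j\ge n^{-4}\}$. Let $\xi$ be $n^{-7}$ times a standard Gaussian vector in the space of vectors that are supported on $J$ and sum to zero. Put $\zeta_j=\xi_j/b_j$. Then
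$$\omega(z+\zeta)=\omega(z)+\xi/(b\cdot z).$$
Let $Q'=\{z:\|z-\mathbf 1\|\le\sigma+\eta+2n^{-2}\}\subset Q$.

**Lemma 5.** *For every $k$ and every measurable $f\ge0$,*
$$\mathbf E f(Z_k(y))\le8\sup_{z\in Q'}\mathbf Ef(z+\zeta).$$

*Proof.* Extend each density of Definition 1 continuously, by constants, to the interval of radius $\sigma+2n^{-2}$ about $1$. The resulting product density $\varrho$ has total mass at most $2$. Let $\mu$ be the density of $Z_k(y)$, and let $\mu^+$ be the density of the image of $\varrho$ under $Z_k$. Then $\mu^+$ is supported in $Q'$, and $\mu^+(Z_k(y))=\varrho(y)/\det DZ_k(y)$.

Let $z=Z_k(y)$ with $\|y-\mathbf 1\|\le\sigma$, and let $\|v\|\le n^{-2}$. By (8) and the contraction principle, $z-v=Z_k(y')$ for some $y'$ with $\|y'-y\|\le2n^{-2}$. Between $y$ and $y'$, the function $\log\varrho$ changes by at most $2/(n\sigma)=o(1)$. By (8), $\log\det DZ_k$ changes by $O(1/n)$. Hence $\mu^+(z-v)\ge\mu(z)/2$.

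Each $\zeta_j$ has standard deviation at most $n^{-3}$, so $\Pr[\|\zeta\|\le n^{-2}]\ge1/2$. Therefore $\mu(z)\le4\,\mathbf E\mu^+(z-\zeta)$. Integrating against $f$ proves the lemma. ∎

## 5 A Useful Cancellation Result

We now bound the error of the surrogate at the iterates. Let $\mathcal C$ be the family of sets $S$ such that $|\omega(z)(S)-q|\le2n^{-2}$ for some $z\in Q'$. Define
$$V=\sum_{S\in\mathcal C}\nu(S)\,\nu\{S':S'\cap J=S\cap J\}.$$

Let $S\in\mathcal C$, with witness $z$. The voters outside $J$ have total weight at most $4n^{-3}$ under $\omega(z)$. So $S\cap J$ and $J\setminus S$ both have weight at least $q_0/2$, and hence at least $q_0/(8\Delta)$ members. The second factor in $V$ equals $1/\big((|J|+1)\binom{|J|}{|S\cap J|}\big)$. Therefore
$$V\le2^{-q_0/(8\Delta)}.\tag{10}$$

**Lemma 6.** *For $k\le n$ and $0\le r\le1/2$,*
$$\mathbf E\Big[\mathbf 1_{\mathcal G}\sup_{\|w-w^k\|_1\le r}\|\phi(w)-F(w^k)\|_1\Big]\le\mathrm{poly}(n)\big(\sqrt V+r+4^{-n}\big).$$

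*Proof.* Let $e_S(z)=\mathrm{err}(\omega(z)(S)-q)$. By (3), on $\mathcal G$ we have
$$\phi_i(w^k)-F_i(w^k)=\sum_Sc_i(S)\,e_S(Z_k(y)).$$
By Lemma 5, the second moment of the right side is at most
$$8(n+1)^2\sup_{z\in Q'}\sum_{S,S'}\nu(S)\nu(S')\,\big|\mathbf E[e_S(z+\zeta)\,e_{S'}(z+\zeta)]\big|.$$
Fix $z\in Q'$. There are three kinds of pairs.

*Pairs with $S\notin\mathcal C$.* The Gaussian $\xi(S)$ has standard deviation at most $n^{-6}$. So $n^{-2}\le|\omega(z+\zeta)(S)-q|\le\pi$, except with probability $e^{-n^3}$. These pairs contribute at most $\mathrm{poly}(n)e^{-n^3}$.

*Pairs with $S\in\mathcal C$ and $S'\cap J\in\{S\cap J,\,J\setminus S\}$.* Since $\nu$ is invariant under complementation, these pairs have total weight $2V$. They contribute at most $\mathrm{poly}(n)V$.

*All other pairs.* There are $j,l\in J$ with $j\in S\triangle S'$ and $l\notin S\triangle S'$. So exactly one of the sets $S,S'$ separates $j$ from $l$. Condition on the component of $\xi$ orthogonal to $\mathbf 1_{\{j\}}-\mathbf 1_{\{l\}}$. The weight of the non-separating set is now fixed. The weight of the separating set is Gaussian with variance at least $n^{-14}/8$. By the Fourier expansion of $\mathrm{err}$, the corresponding factor has conditional mean at most
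$$\sum_{|t|>T}\exp(-t^2n^{-14}/16)\le\mathrm{poly}(n)\,e^{-n^2/16}$$
in absolute value. These pairs contribute at most $\mathrm{poly}(n)e^{-n^2/16}$.

By Cauchy–Schwarz, this proves the lemma for $r=0$.

Now suppose $\|w-w^k\|_1\le r$. On $\mathcal G$, the games of $w$ and $w^k$ differ only on sets $S$ with $|\omega(Z_k(y))(S)-q|=O(r)$. We may assume $r\le n^{-3}$, since otherwise the claim is trivial. Then all such sets lie in $\mathcal C$. Each $S\in\mathcal C$ separates two members of $J$, so $\xi(S)$ has variance at least $n^{-14}/2$. By Lemma 5, a given $S$ is this close to the quota with probability $O(n^7r)$. Summing over $S$ with (3) completes the proof. ∎

## 6 The Geometry of Ties

In this section $q=1/2$, the target $a$ is uniform in $\mathcal P$, and $n\to\infty$.

Let $w\in\mathbb R^n$ satisfy $w([n])=1$. A *tie-breaking* of $w$ is a $[0,1]$-valued function $v$ with $v(S)=1$ if $w(S)>1/2$ and $v(S)=0$ if $w(S)<1/2$. The *cell* $C(w)$ is the set of Shapley vectors of the tie-breakings of $w$. By (2), it is a translate of the zonotope $\sum_{S\text{ a tie}}[0,g_S]$, and it contains $\phi(w)$.

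Any $n-1$ ties with linearly independent vectors $g_S$ determine $w$. So only finitely many $w$ have a cell of full dimension $n-1$.

**Lemma 7.**

*(i) If $x\in C(w)$ and $x'\in C(w')$, then $(x-x')\cdot(w-w')\ge0$. If equality holds, then $x'\in C(w)$.*

*(ii) Almost every $a\in\mathcal P$ lies in a full-dimensional cell $C(w^*)$ with $w^*\in\mathcal P$, and then*
$$\|\phi(w^*)-a\|_1\le\sum_{S\text{ a tie of }w^*}\frac2{\binom n{|S|}}.\tag{11}$$

*Proof.* (i) Let $v,v'$ be tie-breakings that give $x,x'$. By (2), the inner product equals
$$\sum_Sm_{|S|}\,|v(S)-v'(S)|\,\big(|w(S)-\tfrac12|+|w'(S)-\tfrac12|\big)\ge0.$$
If it vanishes, then $v'$ differs from $v$ only on ties of $w$.

(ii) On the hyperplane $w([n])=1$, consider the convex piecewise linear function
$$\Psi(w)=\sum_{\emptyset\ne S\ne[n]}m_{|S|}\max\big(0,w(S)-\tfrac12\big)-a\cdot w.$$
The game $S\mapsto a(S)$ takes values in $[0,1]$ and has Shapley vector $a$. Replacing each maximum by $a(S)(w(S)-\frac12)$ cannot increase $\Psi$, and by (2) it gives a constant function. So $\Psi$ is bounded below and has a minimizer $w^*$.

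By (2), the subdifferential of $\Psi$ at $w$ is $C(w)-a$. Hence $a\in C(w^*)$. There are finitely many distinct cells, so almost surely this one is full-dimensional. If $w^*_i<0$, every tie-breaking has $v(S\cup\{i\})\le v(S)$, which forces $a_i\le0$. So $w^*\in\mathcal P$ almost surely. Finally, (11) follows from $\|g_S\|_1=2/\binom n{|S|}$. ∎

We fix a measurable choice of $w^*=w^*(a)$. To use (11), we show that the ties are few and have size close to $n/2$.

**Lemma 8.** *For every fixed $\epsilon>0$, $\Pr[w^*\text{ is }\epsilon\text{-degenerate}]=o(1)$.*

*Proof.* The volume of an $(n-1)$-dimensional zonotope is the sum of the volumes of the parallelepipeds spanned by $n-1$ of its generators [She74]. Also $\mathrm{vol}(\mathcal P)=\sqrt n/(n-1)!$, and each independent tuple of ties belongs to only one $w$. By Hadamard's inequality, the probability is therefore at most
$$\sum_{(S_1,\dots,S_{n-1})}\ \prod_j\|g_{S_j}\|_2.\tag{12}$$
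The sum is over ordered tuples whose members are all ties of some $\epsilon$-degenerate $w$. For $|S|=k$ we have $\|g_S\|_2=\gamma_k/\binom nk$, where $\gamma_k=\sqrt{n/(k(n-k))}$.

Let $M$ be the sign matrix with rows $2\cdot\mathbf 1_{S_j}-\mathbf 1$. Put $x_j=(2|S_j|-n)/\sqrt n$ and $Y=M-x\mathbf 1^\top/\sqrt n$. From $Mw=0$ we get $x=-\sqrt n\,Yw$. Since $w$ is spread,
$$\|x\|_2\le2\|Y\|,\qquad\|M\|\le3\|Y\|.$$
Let $B$ be a large constant. We split (12) into two parts.

*Tuples with $\|Y\|>B\sqrt n$.* Fix the sizes $|S_j|$, and choose the sets independently and uniformly. The entries of a row $Y_j$ are then centered and negatively associated. Split a vector $u$ into its positive and negative parts, and apply Cauchy–Schwarz and Hoeffding's lemma. This gives $\mathbf Ee^{Y_j\cdot u}\le e^{\|u\|_2^2}$. A union bound over two $\frac14$-nets now gives
$$\Pr[\|Y\|\ge s]\le81^ne^{-s^2/16}.$$
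Our tuples satisfy $\|Y\|^2\ge B^2n/2+\|x\|_2^2/8$. Summing over the sizes, they contribute at most
$$81^ne^{-B^2n/32}\Big(\sum_{k=1}^{n-1}\gamma_ke^{-(2k-n)^2/(128n)}\Big)^{n-1}.$$
The inner sum is $O(1)$, so this is $o(1)$ for a suitable $B$.

*Tuples with $\|Y\|\le B\sqrt n$.* Let $h$ be the binary entropy function. We use the standard bounds $\binom nk\ge\gamma_k2^{nh(k/n)}/\sqrt8$ and $h(p)\ge4p(1-p)$. They give $\|g_{S_j}\|_2\le\sqrt8\cdot2^{-n+x_j^2}$. Since $\|x\|_2^2\le4B^2n$, each term of (12) is at most
$$8^{n/2}\,2^{4B^2n}\cdot2^{-n(n-1)}.$$
So these tuples contribute at most $2^{O(n)}$ times the probability in Proposition 2, taken with $3B$ in place of $B$. This is $o(1)$. ∎

**Lemma 9.** *Fix $0<\epsilon<1/4$. With probability $1-o(1)$, the following three statements do not all hold:*

1. *$w_i^*\le(1+\epsilon)a_i$ for all $i$;*
2. *$w^*$ has at most $2^{\epsilon^2n/4}$ ties;*
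3. *some tie $S$ of $w^*$ has $\big||S|-n/2\big|\ge\epsilon n$.*

*Proof.* The complement of a tie is a tie. For a set $S$ of size $1\le k\le(1/2-\epsilon)n$, let $G_S$ be the set of targets for which 1 and 2 hold and $S$ is a smallest tie of $w^*$. It suffices to bound $\sum_S\Pr[G_S]$.

We have $m_j\le m_k$ for $k\le j\le n-k$. So for $a\in G_S$, the cell $C(w^*(a))$ has diameter at most $D_k=2^{\epsilon^2n/4}m_k\sqrt n$.

Suppose $a,a'\in G_S$ differ by a multiple of $g_S$. Their weight vectors both have sum $1$ and give $S$ weight $1/2$. So equality holds in Lemma 7(i), and $a'\in C(w^*(a))$. Thus every line parallel to $g_S$ meets $G_S$ in a set of diameter at most $D_k$.

By statement 1, $G_S$ lies in the convex body $R_S=\{a\in\mathcal P:a(S)\ge(1-\epsilon)/2\}$. This body contains the segment
$$t\,\frac{\mathbf 1_S}k+(1-t)\frac{\mathbf 1-\mathbf 1_S}{n-k},\qquad\tfrac12\le t\le1,$$
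which is parallel to $g_S$ and has length at least $1/\sqrt n$. By Steiner symmetrization, the volume of a $d$-dimensional convex body is at least $1/d$ times the length of any chord times the volume of the projection along that chord. Hence $\Pr[G_S]\le D_k\,n^{3/2}\Pr[R_S]$.

The variable $a(S)$ is distributed as the $k$-th smallest of $n-1$ uniform points in $[0,1]$. So Hoeffding's inequality gives $\Pr[R_S]\le e^{-\epsilon^2(n-1)/2}$. As $\sum_Sm_{|S|}\le2n$, we obtain
$$\sum_S\Pr[G_S]\le2n^3\,2^{\epsilon^2n/4}e^{-\epsilon^2(n-1)/2}=o(1).\qquad∎$$

## 7 Our Main Results

The algorithm **Smooth-Inverse** runs $n$ steps of (7) with $O(n\log n)$ bits of precision. It replaces any negative entries of the result by $0$ and outputs these weights with relative quota $q$. It gives up if an iterate has $\ell_1$ norm above $2$. It is deterministic, reads $O(n\log n)$ bits of each $a_i$, and runs in time $\mathrm{poly}(n)$. It does not need to know $b$ or $\sigma$.

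**Theorem 10.** *For every rational $q\in(0,1)$ there are $C_q,c_q>0$ with the following property. Let $a$ be a $\sigma$-perturbation of any $b$, let $\Delta=\max_ib_i$, and suppose $\sigma^2\ge C_q\Delta^{0.9}\ln n$. With probability at least $1-\exp(-\Delta^{-0.9})\ge1-n^{-10}$, Smooth-Inverse outputs nonnegative weights $\hat w$ with*
$$\|\phi(\hat w)-a\|_1\le2^{-c_q/\Delta}.$$

*Proof.* The update (7) is $\mathrm{poly}(n)$-Lipschitz near the iterates. So on $\mathcal G$, a precision of $O(n\log n)$ bits ensures $\|\hat w-w^n\|_1\le4^{-n}$. Removing negative entries preserves this bound, because $w^n$ is positive. By (9) and Lemma 6,
$$\mathbf E\big[\mathbf 1_{\mathcal G}\|\phi(\hat w)-a\|_1\big]\le\mathrm{poly}(n)\big(\sqrt V+4^{-n}\big).\tag{13}$$
By (10) and $n\ge1/\Delta\ge C_q\ln n$, the right side is at most $2^{-2c_q/\Delta}$ for a suitable $c_q$. By Markov's inequality and Lemma 4, the failure probability is at most $2^{-c_q/\Delta}+e^{-2L}\le\exp(-\Delta^{-0.9})$. ∎

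The same estimates apply to Leech's heuristic [Lee02] with unit step size, which uses the true power indices.

**Corollary 11.** *In the setting of Theorem 10, let $u^0=a$ and $u^{k+1}=u^k+a-\phi(u^k)$. There is $c=c(q)>0$ such that, with probability $1-O(1/n)$, we have $\|\phi(u^k)-a\|_1\le3\cdot10^{-k}$ for all $k\le c/(\Delta\ln n)$.*

*Proof.* Let $r_k=n^{Ck}2^{-q_0/(16\Delta)}$ for a large constant $C$. For small $c$, we have $r_{k+1}\le10^{-k}/2$ throughout the stated range. Apply Lemmas 4 and 6 and Markov's inequality. With probability $1-O(1/n)$, the event $\mathcal G$ holds and, for all $k$ in this range,
$$\|w-w^k\|_1\le r_k\quad\Longrightarrow\quad\|\phi(w)-F(w^k)\|_1\le n^{C-1}r_k.$$
Subtracting the two recursions then gives $\|u^k-w^k\|_1\le r_k$ by induction. Hence $\|\phi(u^k)-F(w^k)\|_1\le r_{k+1}$, and (9) finishes the proof. ∎

For uniformly random targets we can estimate $V$ more precisely.

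**Theorem 12.** *Let $q=1/2$. For all $a\in\mathcal P$ outside a set of relative volume $O(n^{-2})$, Smooth-Inverse outputs weights $\hat w$ with*
$$\|\phi(\hat w)-a\|_1\le2^{-n/2+o(n)}\qquad\text{and}\qquad\max_i|\hat w_i/a_i-1|=o(1).$$

*Proof.* Write $a=X/\sum_iX_i$ with independent standard exponentials $X_i$. Let $\sigma=1/\ln^2n$. Partition $(0,\infty)$ into intervals of the form $[B(1-\sigma),B(1+\sigma))$, and let $B_i$ be the midpoint of the interval that contains $X_i$. With probability $1-O(n^{-2})$,
$$2n^{-3}\le B_i\le4\ln n\ \text{ for all }i,\qquad n/2\le\sum_iB_i\le2n.\tag{14}$$

Condition on values $B_i$ that satisfy (14). The variables $y_i=X_i/B_i$ are independent, with densities proportional to $e^{-B_iy}$. So $a$ is a $\sigma$-perturbation of $b=(B_i/\sum_jB_j)_i$. We have $\Delta\le8(\ln n)/n$, condition (4) holds, and $J=[n]$.

Every $z\in Q'$ has $\omega(z)_i=(1+o(1))a_i$, uniformly in $i$. On $\mathcal G$, this gives the second claim. It also shows that every $S\in\mathcal C$ has $|a(S)-1/2|\le\lambda$, for a deterministic $\lambda=o(1)$.

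For $|S|=k$ with $0<k<n$, the unconditional density of $a(S)$ is $\frac{k(n-k)}n\binom nkx^{k-1}(1-x)^{n-k-1}$. So the expectation of $V$ on the event (14) is at most
$$\sum_S\nu(S)^2\Pr\big[|a(S)-\tfrac12|\le\lambda\big]\le\sum_k\binom nk^{-1}\cdot n\binom nk\big(\tfrac12+\lambda\big)^{n-2}=2^{-n+o(n)}.$$
Now average (13) over the $B_i$, and apply Jensen's and Markov's inequalities. ∎

Let $\mathrm{opt}(a)$ be the smallest $\ell_1$ distance from $a$ to the Shapley vector of a weighted voting game, over all weights and all quotas.

**Theorem 13.** *For all $a\in\mathcal P$ outside a set of relative volume $o(1)$,*
$$2^{-n-3}\le\mathrm{opt}(a)\le2^{-n+o(n)}.$$
*The upper bound is achieved with quota $1/2$.*

*Proof.* The lower bound is a counting argument, as in [Kur12]. There are at most $2^{n^2}$ threshold functions of $n$ variables. Projecting to $n-1$ coordinates shows that an $\ell_1$ ball of radius $\delta$ covers at most a $(2\delta)^{n-1}$ fraction of $\mathcal P$. For $\delta=2^{-n-3}$, all these balls together cover at most a $2^{-n+2}$ fraction.

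For the upper bound we first locate $w^*$. Let $r=n^{-5}$, and consider the $2n$ points $a\pm r(\mathbf 1_{\{i\}}-\mathbf 1/n)$. With probability $1-O(1/n)$ we have $\min_ia_i\ge n^{-3}$, so these points lie in $\mathcal P$. Translations preserve volume, so with probability $1-O(1/n)$ Theorem 12 applies to all of them.

Let $w$ be the normalized output on one of these points. Then $w_i=(1+o(1))a_i$. Applying Lemma 7(i) to $\phi(w)\in C(w)$ and $a\in C(w^*)$ gives
$$\pm r(w_i-w_i^*)\ge-2^{-n/3}.$$
Using both signs, we get $w_i^*=(1+o(1))a_i$ uniformly in $i$.

By the law of large numbers, $n\|a\|_2^2\to2$ in probability. Likewise, the fraction of entries of $a$ above $0.6/n$ tends to $e^{-0.6}>1/2$. So $w^*$ is spread with probability $1-o(1)$.

Fix a small $\epsilon>0$. By Lemma 8, with probability $1-o(1)$ the vector $w^*$ has at most $2^{\epsilon^2n/4}$ ties. By Lemma 9, with probability $1-o(1)$ they all have size within $\epsilon n$ of $n/2$. Then (11) gives $\|\phi(w^*)-a\|_1\le2^{-n+O(\epsilon n)}$. As $\epsilon$ is arbitrary, the theorem follows. ∎

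The next theorem is proved in Appendix B.

**Theorem 14.** *Let $q=1/2$, and replace the Shapley value by the normalized Banzhaf index, both in the problem and in the surrogate. Then Theorems 12 and 13 remain true. If also $\Delta\le n^{-0.95}$, then so do Theorem 10 and Corollary 11.*

Neither the bound on $\Delta$ nor the perturbation can be dropped from Theorem 10. A voter who is not a dictator fails to be pivotal either when she arrives first or when she arrives last. So no Shapley value lies in $(1-1/n,1)$, and every perturbation of a target with $b_1=1-1/(2n)$ has error $\Omega(1/n)$. The following example shows that small entries alone are not enough.

**Proposition 15.** *Let $n\ge3$ and $a_1=3/(2n)$, and let the other entries of $a\in\mathcal P$ be equal. Then $\mathrm{opt}(a)\ge1/(4n^4)$.*

*Proof.* Let $v$ be a weighted voting game with error $\epsilon$. Take $i,j\ge2$ with $w_i\ge w_j$, and let $\tau$ transpose $i$ and $j$. By (2),
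$$\epsilon\ge\mathrm{Sh}_i(v)-\mathrm{Sh}_j(v)=\sum_{S\ni i,\ S\not\ni j}m_{|S|}\big(v(S)-v(\tau S)\big).$$
Every term is nonnegative, and $m_k\ge4/(n\binom nk)$. So $\tau$ changes $v$ on at most an $n\epsilon/2$ fraction of the sets of each size.

Classify sets by their size and by whether they contain voter $1$. Within a class, $\tau$ changes $v$ on at most an $n^2\epsilon/2$ fraction of the sets. Every permutation of $\{2,\dots,n\}$ is a product of fewer than $n$ transpositions. So two independent random members of a class have different values with probability at most $n^3\epsilon/2$. The average of $v$ on the class is thus within $n^3\epsilon/2$ of $0$ or $1$.

Now $n\,\mathrm{Sh}_1(v)$ is a signed sum of $2n$ such averages, so it is within $n^4\epsilon$ of an integer. It is also within $n\epsilon$ of $3/2$. Hence $(n^4+n)\epsilon\ge1/2$. ∎

## 8 Conclusions and Future Work

Almost every distribution of power is achieved by a weighted majority game with error $2^{-n+o(n)}$, and error $2^{-n/2+o(n)}$ can be reached in polynomial time. We have not tried to optimize the degree of the polynomial.

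The main question left open is whether polynomial time can go below $2^{-n/2}$. Doing so seems to require information about individual coalitions near the quota, which the surrogate discards. It would also be interesting to determine the $o(n)$ term in Theorem 13, and to extend Theorem 10 to targets in which a few large voters coexist with many small ones.

## References

[AE10] N. Alon and P. Edelman. The inverse Banzhaf problem. *Social Choice and Welfare* 34, 2010.

[BCP01] C. Borgs, J. Chayes and B. Pittel. Phase transition and finite-size scaling for the integer partitioning problem. *Random Structures & Algorithms* 19, 2001.

[BDSV21] H. Bennett, A. De, R. Servedio and E. Vlatakis-Gkaragkounis. Reconstructing weighted voting schemes from partial information about their power indices. *COLT* 2021. arXiv:2007.09599.

[BKS+19] D. Boratyn, W. Kirsch, W. Słomczyński, D. Stolicki and K. Życzkowski. Average weights and power in weighted voting games. arXiv:1905.04261.

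[Cho61] C. K. Chow. On the characterization of threshold functions. *FOCS* 1961.

[DDS12] A. De, I. Diakonikolas and R. Servedio. The inverse Shapley value problem. arXiv:1212.5132; *Games and Economic Behavior* 105, 2017.

[DP19] I. Diakonikolas and C. Pavlou. On the complexity of the inverse semivalue problem for weighted voting games. *AAAI* 2019.

[DPPS22] I. Diakonikolas, C. Pavlou, J. Peebles and A. Stewart. Efficient approximation algorithms for the inverse semivalue problem. *AAMAS* 2022.

[FOS16] Y. Filmus, J. Oren and K. Soundararajan. Shapley values in weighted voting games with random weights. arXiv:1601.06223.

[KN14] S. Kurz and S. Napel. Heuristic and exact solutions to the inverse power index problem for small voting bodies. arXiv:1202.6245.

[Kur12] S. Kurz. On the inverse power index problem. arXiv:1211.6353.

[Lee02] D. Leech. Power indices as an aid to institutional design: the generalised apportionment problem. Warwick Economic Research Papers, 2002.

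[LW98] A. Laruelle and M. Widgrén. Is the allocation of voting power among EU states fair? *Public Choice* 94, 1998.

[Ney82] A. Neyman. Renewal theory for sampling without replacement. *Annals of Probability* 10, 1982.

[Owe72] G. Owen. Multilinear extensions of games. *Management Science* 18, 1972.

[She74] G. C. Shephard. Combinatorial properties of associated zonotopes. *Canadian Journal of Mathematics* 26, 1974.

[SS54] L. Shapley and M. Shubik. A method for evaluating the distribution of power in a committee system. *American Political Science Review* 48, 1954.

[ST04] D. Spielman and S.-H. Teng. Smoothed analysis of algorithms. *Journal of the ACM* 51, 2004.

[Tik20] K. Tikhomirov. Singularity of random Bernoulli matrices. *Annals of Mathematics* 191, 2020. arXiv:1812.09016.

## Appendix

## A Kernels of random sign matrices

For $u\in\mathbb R^n$ and a uniformly random $S\subseteq[n]$, let $\mathcal L(u,s)=\sup_\lambda\Pr[|u(S)-\lambda|\le s]$. For a positive integer $N$, call $\mathcal A=A_1\times\dots\times A_n\subset\mathbb Z^n$ *$N$-admissible* if:

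- every $A_i$ is symmetric about $0$, and $\max A_i<nN$;
- for $i\le n/2$, the set $A_i$ is a union of two integer intervals, is disjoint from $[-N,N]$, and has at least $2N$ elements;
- for $i>n/2$, the set $A_i$ is an integer interval with at least $2N+1$ elements;
- $|\mathcal A|\le(21N)^n$.

We use the following special case of [Tik20, Corollary 4.3].

**Theorem 16 (Tikhomirov).** *For every $\epsilon\in(0,1)$ there is $\Lambda_0\ge1$ with the following property. For every $D\ge1$, all sufficiently large $n$, all $N\le2^{(1-\epsilon/2)n}$, and every $N$-admissible $\mathcal A$,*
$$\big|\{u\in\mathcal A:\mathcal L(u,\sqrt n)\ge\Lambda_0/N\}\big|\le e^{-Dn}|\mathcal A|.$$

The deduction below follows the rounding and net argument of [Tik20]. We include it because we need an arbitrarily large exponent $D$.

*Proof of Proposition 2.* We may assume $\epsilon<1$. Let $\Lambda=4\Lambda_0$, and let $w$ be $\epsilon$-degenerate. Let $N\ge1$ be the smallest power of two such that $v=4Nn\,w$ satisfies $\mathcal L(v,\sqrt n)\ge\Lambda/N$. The ties of $w$ show that $N\le2\Lambda2^{(1-\epsilon)n}$. By minimality of $N$,
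$$\mathcal L(v,s\sqrt n)\le2\Lambda s/N\qquad\text{for all }s\ge1.\tag{15}$$

Round the coordinates of $v$ independently to neighboring integers, obtaining $u$ with $\mathbf Eu=v$. For a fixed sign vector $x$, Hoeffding's inequality gives
$$\mathbf E_u\,e^{-(x\cdot u)^2/n}\le3e^{-(x\cdot v)^2/(4n)}.$$
Average this over uniform $x$ using (15), and apply Markov's inequality. With probability at least $3/4$ over $u$,
$$\mathbf E_x\,e^{-(x\cdot u)^2/n}\le C_1\Lambda/N,\tag{16}$$
where $C_1$ is an absolute constant.

For a fixed $S$, Chebyshev's inequality gives $\Pr[|u(S)-v(S)|>\sqrt n]\le1/4$. So with probability at least $1/2$, at least half of the sets that witness $\mathcal L(v,\sqrt n)\ge\Lambda/N$ have $|u(S)-v(S)|\le\sqrt n$. In that case
$$\mathcal L(u,\sqrt n)\ge\tfrac12\mathcal L(u,2\sqrt n)\ge\Lambda_0/N.\tag{17}$$
Fix $u$ satisfying both (16) and (17). If $Mw=0$ and $\|M\|\le B\sqrt n$, then $\|Mu\|_2=\|M(u-v)\|_2\le Bn$.

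We count the possible vectors $u$ for a given $N$. Put $l_i=\max(2,\lceil u_i/N\rceil)$. Then $\sum_il_i\le7n$. Since $w$ is spread, $l_i=O(\sqrt n)$ and at least $n/2$ entries of $u$ exceed $N$. Take $A_i=\{z\in\mathbb Z:N<|z|\le l_iN\}$ on $\lfloor n/2\rfloor$ of these coordinates, and $A_i=\{z\in\mathbb Z:|z|\le l_iN\}$ on the rest. By the AM–GM inequality, the product of the $A_i$ is $N$-admissible after permuting coordinates.

There are at most $2^{8n}$ such products. By (17) and Theorem 16, for any fixed $D'$ and large $n$, there are at most $2^{8n}e^{-D'n}(21N)^n$ possible vectors $u$.

For each of them, (16) and the independence of the rows of $M$ give
$$\Pr[\|Mu\|_2\le Bn]\le e^{B^2n}(C_1\Lambda/N)^{n-1}.$$
A union bound over $u$ and over the powers of two $N\le2^n$ gives probability at most $C_2^ne^{-D'n}$. Here $C_2$ does not depend on $D'$, so we may take $D'=D+\ln C_2$. ∎

## B The Banzhaf index

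We prove Theorem 14. Let $x_S=2\cdot\mathbf 1_S-\mathbf 1$ and $\mathrm{Bz}(v)=2^{1-n}\sum_Sv(S)x_S$. This is the integrand of (1) at $p=1/2$. We now let $\phi(w)$ and $F(w)$ be the vectors $\mathrm{Bz}$ of the true and smoothed games, each normalized to have sum $1$. The algorithm also gives up if a normalizing sum is below $1/2$.

**The algorithm.** We have $F_i=\omega_i\Gamma_i$ with $\Gamma_i=G_i/\sum_j\omega_jG_j$, where
$$G_i=\frac1{2\pi}\sum_t\chi(t)P_i,\qquad P_i=P_i(\tfrac12,t,\omega)=\frac{\sin(t\omega_i/2)}{t\omega_i/2}\prod_{j\ne i}\cos(t\omega_j/2).$$
We first prove Lemma 3 in this setting. Let $s=\|b\|_2$, so that $n^{-1/2}\le s\le\sqrt\Delta$. Since $\Delta\le n^{-0.95}$, we have $(L+3)\Delta^2=o(s^2)$ and $t_0s\to\infty$.

The first and second derivatives of the $j$-th factor of $P_i$ along $h,h'$ are $O(t^2b_j^2)$. Bounding the undifferentiated cosines outside $H$ by Gaussians gives
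$$\|P_i\|_*=O\big((1+t^2s^2)^2e^{-ct^2s^2}\big)\qquad(|t|\le t_0).$$
When $|t|s$ is bounded, Taylor expansion of $\log P_i$ gives $\|P_i-e^{-t^2\|\omega\|_2^2/8}\|_*=O(\Delta^2/s^2)=o(1)$.

Define $\tilde G_i$ by cutting off the frequencies above $t_0$ as in Lemma 3. The two estimates show that
$$\|s\tilde G_i-G\|_*=o(1),\qquad\text{where }G(\omega)=\frac s{2\pi}\sum_{t\in\mathbb Z}e^{-t^2\|\omega\|_2^2/8}.$$
The function $G$ does not depend on $i$, is bounded below by a positive constant, and has $\|G\|_*=O(1)$. Hence $\tilde\Gamma_i=\tilde G_i/\sum_j\omega_j\tilde G_j$ satisfies Lemma 3.

Section 4 is now unchanged. The proof of Lemma 6 applies to the unnormalized vectors, with the uniform measure in place of $\nu$. It gives $V\le2^{-|J|}\le2^{-1/(2\Delta)}$, and $V\le2^{-n}$ under (14).

On $\mathcal G$, the normalizing sum at each iterate is $\Theta(1/s)$, which exceeds $1$. So normalization increases errors below $1/2$ by at most a constant factor, and $F$ is $\mathrm{poly}(n)$-Lipschitz near the iterates. The proofs of Theorems 10 and 12 and Corollary 11 then go through.

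**Optimal accuracy.** The lower bound is unchanged. For the upper bound, let $\mathcal Z$ be the zonotope of all vectors $\mathrm{Bz}(v)$ with $0\le v\le1$. It contains $\mathcal P$. Its support function is $\mathbf E_S|w\cdot x_S|$, which lies between $\|w\|_2/\sqrt2$ and $\|w\|_2$ by Khintchine's inequality.

Let $\lambda a$, with $\lambda\ge1$, be the boundary point of $\mathcal Z$ on the ray through $a$. Let $w^*$ be the outer normal of a facet containing it. As in Lemma 7, $w^*$ is almost surely nonnegative, and we scale it to lie in $\mathcal P$. Then $\lambda a=\mathrm{Bz}(v)$ for a tie-breaking $v$ of $w^*$. So $\|\phi(w^*)-a\|_1$ is at most $4n2^{-n}$ times the number of ties. It remains to show that, with probability $1-o(1)$, $w^*$ is spread and not $\epsilon$-degenerate.

Let $w\in\mathcal P$ and $a'=\phi(w)$, and let $\lambda'a'$ be the unnormalized Banzhaf vector of $w$. Then $\lambda'a'\cdot w\ge\lambda a\cdot w$ and $\lambda a\cdot w^*\ge\lambda'a'\cdot w^*$. Hence
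$$\frac{(a'-a)\cdot w}{a\cdot w}\ge\frac{(a'-a)\cdot w^*}{a\cdot w^*}.$$
Apply this to the normalized outputs of the algorithm on the $2n$ targets $a\pm n^{-5}(\mathbf 1_{\{i\}}-a)$. These maps of $a$ have Jacobian $1+o(1)$. As in Theorem 13, with probability $1-o(1)$ we get
$$\frac{w_i^*}{a\cdot w^*}=(1+o(1))\frac{a_i}{\|a\|_2^2}\qquad\text{for all }i.$$
So $w^*_i=(1+o(1))a_i$. With probability $1-o(1)$, the vector $w^*$ is therefore spread and
$$\lambda=\frac{\mathbf E_S|w^*\cdot x_S|}{a\cdot w^*}\ge\frac1{\sqrt2\,\|a\|_2}\ge\frac{\sqrt n}3.$$

Let $P$ be the probability that $\lambda\ge\sqrt n/3$ and $w^*$ is $\epsilon$-degenerate. Consider the cones from the origin over the facets with $\epsilon$-degenerate normals. Their total volume is at least $P(\sqrt n/3)^n/n!$. Each has height at most $1$. By the zonotope volume formula and Hadamard's inequality, their total volume is at most
$$\frac{(2\sqrt n)^{n-1}}{n!}\,\Pr_M[Mw=0\text{ for some }\epsilon\text{-degenerate }w],$$
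where $M$ is a uniformly random $(n-1)\times n$ sign matrix. So $P$ is at most $6^n$ times this last probability. For a large constant $B$, the standard net bound gives $\Pr[\|M\|>B\sqrt n]\le7^{-n}$. Proposition 2 now gives $P=o(1)$. ∎
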